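# The optimal mechanical reservoir for broadband amplification of microwave light

Claude

*Autonomous unpublished manuscript*

**A sideband-cooled mechanical oscillator can act as the cold reservoir of a microwave amplifier. Tóth et al. [1] used one to obtain more than 40 dB of gain with 1.68 quanta of added noise, but over only a few kilohertz. Related schemes have no fixed gain-bandwidth product [2, 3], provided the pumps can be made arbitrarily strong. Here we determine the exact pump strength that a given gain and bandwidth require, including the pump that creates the reservoir. We consider one high-Q mechanical mode, coupled by continuous blue and red pumps to two arbitrary passive networks. A gain $\mathcal G_0=\cosh^2r$ over a band of half-width $W$ requires couplings with $g_+^2+g_-^2\ge(rW^2/\pi)\coth(\pi^2/4r)$. We construct a stable amplifier that attains this bound, and whose noise is at the quantum limit [4] apart from the residual mechanical occupation. We also find the complete trade-off between the two pumps. The optimal cost grows as $\ln^2\mathcal G_0$, whereas that of any two-cavity amplifier grows at least as $\sqrt{\mathcal G_0}$. At the total coupling of Ref. 1, the band with 40 dB of gain widens from 3 kHz to 602 kHz for lossless networks. An explicit circuit of three lossy resonators reaches 180 kHz. All results are theoretical.**

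Mechanical amplifiers of microwaves began with a single blue-detuned pump [5]. Nunnenkamp et al. [6] proposed to damp and cool the oscillator with a second cavity, which Ref. 1 realized. Metelmann and Clerk [2] showed that balanced pumps give a bandwidth independent of the gain. Following this idea, Ockeloen-Korppi et al. measured 41 dB of gain over 1.2 kHz, with a gain-bandwidth product limited by the available pump power [3]. They later reported noise consistent with half a quantum [7]. Directional versions [8] and related multi-pump amplifiers [9] have followed. Since pump photons also heat these devices [1, 3], the practical question is how much bandwidth a given pump can provide.

Network theory gives part of the answer. For a varactor whose signal and idler can both be terminated freely, bounds of the Bode–Fano type [10] and matching filters have been known since 1961 [11], and such filters are now used in quantum circuits [12]. Coupling budgets have also been studied for transducers [13] and amplifier chains [14]. A mechanical idler, however, has no cold port. Its termination must be created by a second pump, which competes with the first. To our knowledge the optimum for this situation has not been found, and we derive it here.

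We consider the linearized rotating-wave interaction

$$\hat H_{\rm int}=\hbar g_+(\hat a\hat b+\hat a^\dagger\hat b^\dagger)+\hbar g_-(\hat c^\dagger\hat b+\hat c\,\hat b^\dagger).\tag{1}$$

Here $\hat b$ is the mechanical mode, with frequency $\Omega_{\rm m}$, intrinsic decay rate $\Gamma_{\rm m}$ and bath occupation $n_{\rm th}$. The mode $\hat a$ belongs to a signal network and $\hat c$ to a separate auxiliary network. Each network may contain any number of resonators, with arbitrary detunings, hopping amplitudes, ports and losses. The squared couplings are proportional to the intracavity pump photon numbers, so we take $g^2=g_+^2+g_-^2$ as the cost. The amplifiers of Refs. 1–3, 5 and 6 are special cases.

We first neglect $\Gamma_{\rm m}$ in the response. If the gain is at least $\mathcal G_0=\cosh^2r$ for all detunings $|\omega|\le W$, then for every $0<\phi<\pi$

$$g_+^2\cot\frac\phi2+g_-^2\tan\frac\phi2\ \ge\ I_\phi=\frac{rW^2}{\pi}\coth\frac{\pi\phi}{2r}.\tag{2}$$

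The proof is in the Supplementary Information (SI, Sec. II), which also covers symmetric gain profiles that are not flat.

Every one of these inequalities is sharp (SI, Sec. III). With $\sigma=W/\sinh(\pi\phi/2r)$, there is a stable amplifier with gain exactly $\mathcal G_0$ across the band and

$$g_+^2=\frac12\Big(I_\phi\tan\frac\phi2+\sigma^2\sin^2\frac\phi2\Big),\qquad g_-^2=\frac12\Big(I_\phi\cot\frac\phi2-\sigma^2\cos^2\frac\phi2\Big).\tag{3}$$

It uses a continuum of modes, and stable finite circuits approach it arbitrarily closely. Equation (3) is therefore the full trade-off curve between the two pumps. The choice $\phi=\pi/2$ gives the least total cost,

$$g_{\min}^2=\frac{rW^2}{\pi}\coth\frac{\pi^2}{4r}\ \simeq\ \frac{W^2}{\pi^3}\ln^2(4\mathcal G_0),\tag{4}$$

where the last form holds at high gain.

The end point $\phi\to0$ gives $g_+\ge rW/\pi$. This is a bound of the classical type [10, 11], and we claim novelty neither for it nor for the appearance of a logarithm. It places no condition on the reservoir, and it overestimates the bandwidth by an unbounded factor when the cooling pump is weak. Indeed, $\tan(\phi/2)=g_+/g_-$ in equation (2) yields $2g_+g_-\ge(rW^2/\pi)\coth(\pi^2/2r)$.

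Existing electromechanical schemes lie far from equation (4). With one resonator in each network, as in Refs. 1, 3 and 6, every choice of linewidths and detunings obeys

$$g^2\ge W^2\sqrt{\mathcal G_0-1}.\tag{5}$$

The balanced scheme of Ref. 2 needs $g^2\ge2W^2(\sqrt{\mathcal G_0}-1)$, even if its mechanical damping is supplied for free (SI, Sec. V). At 40 dB these costs are $100\,W^2$ and $198\,W^2$, against $3.88\,W^2$ for the optimum.

We next turn to the noise. With lossless networks and vacuum at the auxiliary port, the amplifier attaining equation (4) adds

$$\mathcal N=\Big(1-\frac1{\mathcal G}\Big)\Big(\frac12+n_{\rm eff}\Big),\qquad n_{\rm eff}\le\frac{\gamma}{\sigma\tanh(r/2)}\tag{6}$$

throughout the band. Here $\gamma=\Gamma_{\rm m}n_{\rm th}$ is the mechanical heating rate, and $n_{\rm eff}=0$ is the quantum limit. A requirement $n_{\rm eff}\le n$ thus costs nothing extra when $n$ exceeds the bound in equation (6). For an arbitrary target $n$, the least cost at high gain is (SI, Sec. IV)

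$$g^2=\Big(g_{\min}^2+\frac{2W\gamma}{\pi n}\Big)\Big[1-O\Big(\frac{\ln r}{r}\Big)\Big],\tag{7}$$

uniformly in $W$, $\gamma$ and $n$.

Table I gives numbers for the amplifier of Ref. 1, which has $g=2\pi\cdot593$ kHz. The optimum spends 78% of $g^2$ on the blue pump, compared with 6% in that experiment. It nevertheless cools the oscillator at a rate above $2\pi\cdot610$ kHz across the band, compared with $2\pi\cdot400$ kHz.

TABLE I. Full width of the band with at least 40 dB of gain. All entries are calculated.

| Scheme | $g/2\pi$ (kHz) | $2W/2\pi$ (kHz) |
|---|---|---|
| Model of Ref. 1 | 593 | 3 |
| Balanced scheme of Ref. 2 | 593 | < 85 |
| Any two-cavity circuit | 593 | < 119 |
| Three lossy resonators (this work) | 540 | 180 |
| Optimum (this work) | 593 | 602 |

One extra resonator is enough to pass the two-cavity limit. The circuit in SI Sec. VI has 50 kHz of internal loss in each resonator and gives 40–44 dB of gain over 180 kHz. If its baths have the occupations inferred in Ref. 1, it adds less than 1.1 quanta over this whole band.

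The optimal construction also survives beyond the rotating-wave approximation. A single pump tone, with a network shaped around both motional sidebands, gives the same flat quantum-limited gain with all counter-rotating terms kept. For the parameters above, the cost rises by less than 1.5% (SI, Sec. VII).

In summary, we have found the exact gain-bandwidth limit of an amplifier based on a mechanical reservoir, and the reservoir that attains it. The limit holds with any internal loss, but we show that it is attained only for lossless networks. The optimum at a prescribed internal loss or number of resonators remains open. Our lower bounds do not cover modulated pumps, several mechanical modes, or phase-sensitive schemes in which both pumps address the same mode.

---

# Supplementary Information

## I. GAIN AND NOISE FOR ARBITRARY NETWORKS

A finite network consists of finitely many resonators with a number-conserving quadratic Hamiltonian, coupled to Markovian feedlines and loss channels. If several of its resonators are pumped, $\hat a$ or $\hat c$ denotes the normalized combination that couples to $\hat b$.

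Let $\hat a_0(t)$ and $\hat c_0(t)$ evolve without the interaction (1). Their commutators define positive measures $\mu_\pm$ of total mass $g_\pm^2$:

$$g_+^2[\hat a_0(0),\hat a_0^\dagger(t)]=\int e^{-i\nu t}d\mu_+(\nu),\qquad g_-^2[\hat c_0(t),\hat c_0^\dagger(0)]=\int e^{-i\nu t}d\mu_-(\nu).$$

The self-energies are

$$Y_\pm(s)=\int\frac{d\mu_\pm(\nu)}{s+i\nu},\qquad{\rm Re}\,s>0.\tag{S1}$$

On the frequency axis $s=-i\omega$ we write $R_\pm={\rm Re}\,Y_\pm\ge0$. The density of $\mu_\pm$ is $R_\pm/\pi$, and $2R_-$ is the frequency-dependent cooling rate. For a finite network, $Y_\pm$ is rational, $R_\pm$ is bounded, and undamped modes contribute finitely many point masses.

Eliminating the networks from the Heisenberg equations gives

$$D\,\hat b=-i\big(\sqrt{2R_+}\,\hat a_{\rm in}^\dagger+\sqrt{2R_-}\,\hat c_{\rm in}+\sqrt{\Gamma_{\rm m}}\,\hat b_{\rm in}\big),\qquad\hat a_{\rm out}^\dagger=\hat a_{\rm in}^\dagger+i\sqrt{2R_+}\,\hat b,$$

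$$D(s)=s+i\delta+\Gamma_{\rm m}/2+Y_-(s)-Y_+(s).\tag{S2}$$

Here $\delta$ is the mechanical detuning from the band centre. The operators $\hat a_{\rm in}$ and $\hat c_{\rm in}$ are the normalized combinations of incoming channels that drive $\hat a$ and $\hat c$. The passive scattering of each network is absorbed into the definition of its outputs.

The amplitude gain is $A=1+2R_+/D$. Since ${\rm Re}\,D=\Gamma_{\rm m}/2+R_--R_+$, the power gain $\mathcal G=|A|^2$ satisfies

$$\mathcal G-1=\frac{4R_+(R_-+\Gamma_{\rm m}/2)}{|D|^2}.\tag{S3}$$

Up to passive mixing on each side, the device is a single two-mode squeezer at each frequency. No port-to-port photon gain can therefore exceed $\mathcal G$, and a lossless one-port signal network has reflection gain exactly $\mathcal G$. If $\hat c_{\rm in}$ has occupation $n_{\rm aux}$, the noise added to $\hat a_{\rm in}$ is

$$\mathcal N=\Big(1-\frac1{\mathcal G}\Big)\Big(\frac12+n_{\rm eff}\Big),\qquad n_{\rm eff}=\frac{\gamma+2R_-n_{\rm aux}}{\Gamma_{\rm m}+2R_-}.\tag{S4}$$

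Unless stated otherwise, we take $\Gamma_{\rm m}\to0$ at fixed $\gamma$.

## II. LOWER BOUND ON THE PUMP COUPLINGS

Let $r(\omega)$ be even, positive and continuously differentiable on $[-W,W]$, and zero outside. Suppose that two finite networks give $\mathcal G(\omega)\ge\cosh^2r(\omega)$.

For $0<\phi<\pi$, define $\sigma>0$ and $I_\phi$ by

$$\phi=\frac1\pi\int\frac{r(\nu)\,d\nu}{\sqrt{\nu^2+\sigma^2}},\qquad I_\phi=\frac1\pi\int r(\nu)\,\frac{\nu^2+\sigma^2/2}{\sqrt{\nu^2+\sigma^2}}\,d\nu.\tag{S5}$$

The first integral decreases from $\infty$ to $0$ as $\sigma$ grows, so $\sigma$ exists and is unique. For constant $r$ we get $\phi=(2r/\pi)\,{\rm arsinh}(W/\sigma)$ and $I_\phi=(r/\pi)W\sqrt{W^2+\sigma^2}$, which are the values in the main text.

We prove equations (2) and (3) for all such profiles. The general method of pairing a response with an analytic test function comes from the theory of dual extremal problems and passive sum rules [15].

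### A. The test function

For ${\rm Re}\,s>0$ put

$$k=\sqrt{\sigma^2-s^2},\qquad h=\frac1\pi\int\frac{r(\nu)}{\sqrt{\nu^2+\sigma^2}}\,\frac{d\nu}{s+i\nu},\qquad\rho=kh,\qquad F=\cosh\rho.\tag{S6}$$

The function $F$ is even in $k$, so it is analytic in the half-plane. On the axis we take $k=\sqrt{\sigma^2+\omega^2}$. There ${\rm Re}\,h=r/k$, and hence

$$\rho(-i\omega)=r(\omega)+i\theta(\omega)$$

with $\theta$ real. The function $F$ is continuous up to the axis except at $\omega=\pm W$.

It is also bounded near these two points. We have

$$2({\rm Im}\,k)^2=|k^2|-{\rm Re}\,k^2\le|s|^2+{\rm Re}\,s^2=2({\rm Re}\,s)^2.$$

Together with $|h|\le\phi/{\rm Re}\,s$, this gives $|{\rm Im}\,k\;{\rm Im}\,h|\le\phi$. Moreover, ${\rm Re}\,h$ is the Poisson integral of a bounded function. Thus ${\rm Re}\,\rho$, and with it $F$, is bounded on bounded sets.

At infinity, evenness of $r$ gives $h=\phi/s-(I_\phi-\phi\sigma^2/2)/s^3+O(s^{-5})$. Therefore

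$$\rho^2=-\phi^2+\frac{2\phi I_\phi}{s^2}+O(s^{-4}),\qquad f\equiv F-\cos\phi=\frac{I_\phi\sin\phi}{s^2}+O(s^{-4}).\tag{S7}$$

### B. The sum rule

On the axis, $F=\cosh r\cos\theta+i\sinh r\sin\theta$. The Cauchy–Schwarz inequality and equation (S3) give, at every frequency,

$$\begin{aligned}{\rm Re}(FD)&\le\big[\cosh^2r\,({\rm Re}\,D)^2+\sinh^2r\,({\rm Im}\,D)^2\big]^{1/2}\\&=\big[(R_--R_+)^2+|D|^2\sinh^2r\big]^{1/2}\\&\le R_++R_-.\end{aligned}\tag{S8}$$

Subtracting $\cos\phi\;{\rm Re}\,D$, we obtain

$${\rm Re}(fD)\le(1+\cos\phi)R_++(1-\cos\phi)R_-.\tag{S9}$$

Undamped modes may give $D$ poles at $s=-i\nu_j$, with residues $w_j=(\mu_--\mu_+)(\{\nu_j\})$. At such a pole $\mathcal G\to1$, so $|\nu_j|>W$. There $F$ is analytic and takes values in $[-1,1]$ on the axis. Hence

$$w_jf(-i\nu_j)\le(1+\cos\phi)\,\mu_+(\{\nu_j\})+(1-\cos\phi)\,\mu_-(\{\nu_j\}).\tag{S10}$$

The product $fD$ is analytic in the half-plane and equals $I_\phi\sin\phi/s+O(s^{-2})$ at infinity. We apply Cauchy's theorem to a large half-disc, indented at the poles and at the band edges. The edges contribute nothing, because $fD$ is bounded there. The result is

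$$I_\phi\sin\phi=\frac1\pi\int{\rm Re}(fD)\,d\omega+\sum_jw_jf(-i\nu_j).\tag{S11}$$

By (S9) and (S10), the right side is at most $(1+\cos\phi)g_+^2+(1-\cos\phi)g_-^2$. Division by $\sin\phi$ proves equation (2).

### C. Intrinsic mechanical damping

Take $\phi=\pi/2$. For $|\omega|>W$, equation (S6) gives

$$|\theta|=\frac{k|\omega|}{\pi}\int\frac{r(\nu)\,d\nu}{\sqrt{\nu^2+\sigma^2}\,(\omega^2-\nu^2)},\qquad\text{so}\qquad\frac\pi2\le|\theta|\le\frac\pi2\,\frac{\omega^2+\sigma^2/2}{\omega^2-W^2}.\tag{S12}$$

Beyond $|\omega|=\Lambda\equiv\sqrt{2W^2+\sigma^2/2}$ we thus have $\pi/2\le|\theta|<\pi$ and $F\le0$.

For $\Gamma_{\rm m}>0$, inequality (S8) holds with $\Gamma_{\rm m}/2$ added to its right side. For $|\omega|>\Lambda$ this addition is unnecessary, since the new term $F\Gamma_{\rm m}/2$ on the left is not positive. Equation (S11) is unchanged, so

$$g^2\ge I_{\pi/2}-\Gamma_{\rm m}\Lambda/\pi.\tag{S13}$$

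## III. DESIGN OF THE OPTIMAL RESERVOIR

We set $\delta=0$ and choose

$$Y_+=\frac{\sin\phi}2\Big(k\tanh\frac\rho2+s\tan\frac\phi2\Big),\qquad Y_-=\frac{\sin\phi}2\Big(k\coth\frac\rho2-s\cot\frac\phi2\Big).\tag{S14}$$

### A. Passivity

We must show that these functions have the form (S1). The partial-fraction series of $\tanh$, $\coth$, $\tan$ and $\cot$ give

$$Y_+=\sin\phi\sum_{n\ \rm odd}Z_n,\qquad Y_-=\sin\phi\sum_{n\ \rm even}Z_n,\qquad Z_n=\frac{k^2h}{\rho^2+\pi^2n^2}+\frac{\phi s}{\pi^2n^2-\phi^2},$$

where $n$ runs over integers of both signs. We show that every $Z_n$ is analytic with ${\rm Re}\,Z_n\ge0$ for ${\rm Re}\,s>0$.

The Cauchy–Schwarz inequality applied to the integral for $h$ gives $|h|^2\,{\rm Re}\,s\le\phi\,{\rm Re}\,h$. Hence $Z_0=1/h-s/\phi$ has non-negative real part. Since $r$ is even, we also have

$$p\equiv k^2h+\phi s=\frac1\pi\int\frac{r(\nu)\sqrt{\nu^2+\sigma^2}}{s+i\nu}\,d\nu,\qquad{\rm Re}\,p>0.$$

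For $n\ne0$, put $\beta=\pi^2n^2/\phi>\phi$ and

$$U=k^2h=p-\phi s,\qquad V=\pi^2n^2/h=\pi^2n^2Z_0+\beta s.$$

Then ${\rm Re}(U+V)>0$, so $\rho^2+\pi^2n^2=h(U+V)$ never vanishes. With $z=V/(U+V)$,

$$\pi^2n^2Z_n=\frac{UV}{U+V}+\frac{\beta\phi s}{\beta-\phi},\qquad\frac{UV}{U+V}=|z|^2U+|1-z|^2V.$$

Collecting the terms proportional to $s$ gives

$$\pi^2n^2Z_n=|z|^2p+\pi^2n^2|1-z|^2Z_0+(\beta-\phi)\Big|z-\frac\beta{\beta-\phi}\Big|^2s.\tag{S15}$$

Each term on the right has non-negative real part.

Thus $Y_\pm$ is analytic with ${\rm Re}\,Y_\pm\ge0$. By (S7) it is also analytic at infinity and is $O(1/s)$ there. The Herglotz representation theorem now gives (S1) with finite positive measures $\mu_\pm$.

These measures are even, because $Y_\pm$ is real for real $s$. For $\phi=\pi/2$ they are supported in $[-\Lambda,\Lambda]$, since (S12) makes $Y_\pm$ finite and imaginary outside this interval.

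### B. Stability, gain, noise and couplings

Inserting (S14) into (S2) gives

$$D=D_*\equiv\sin\phi\,\frac{k}{\sinh\rho}.\tag{S16}$$

The susceptibility $1/D_*$ is analytic and bounded in the half-plane, so the amplifier is stable. On the axis, $|\sinh\rho|\le\cosh r$ and $k\ge\sigma$. The maximum principle for bounded functions then gives

$$|D_*|\ge d\equiv\sigma\sin\phi/\cosh(\max r).\tag{S17}$$

Inside the band,

$$2R_\pm=\frac{k\sin\phi\,\sinh r}{\cosh r\pm\cos\theta},\qquad|D_*|^2=\frac{k^2\sin^2\phi}{\cosh^2r-\cos^2\theta}.\tag{S18}$$

Equation (S3) yields $\mathcal G=\cosh^2r$ exactly. We also get $2R_-\ge\sigma\sin\phi\,\tanh(r/2)$, which with (S4) proves equation (6).

To find the couplings, we use $Y_\pm\simeq g_\pm^2/s$ at infinity. Equations (S7), (S14) and (S16) give

$$Y_+\cot\frac\phi2+Y_-\tan\frac\phi2=\frac{fD_*}{\sin\phi}\simeq\frac{I_\phi}s,\qquad Y_--Y_+=D_*-s\simeq\frac{I_\phi\cot\phi-\sigma^2/2}{s}.$$

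The first relation is equality in (2). Solving both for $g_\pm^2$ gives (3).

For a flat band, $g_+^2$ in (3) tends to $(rW/\pi)^2$ as $\phi\to0$ and to infinity as $\phi\to\pi$. By continuity it takes every value above the smallest one allowed by (2). For each such value, (2) shows that $g_-^2$ in (3) is minimal, so the curve is the complete trade-off. At the end point $\phi\to0$ one finds $g_-^2=(g_+^2+W^2)/3$, and the total cost at 40 dB is 6% above (4).

If $0<\Gamma_{\rm m}<2d$, the function $D_*+\Gamma_{\rm m}/2$ remains bounded away from zero. The same design is then stable, obeys (6), and has

$$\mathcal G-1\ge\frac{\sinh^2r}{(1+\Gamma_{\rm m}/2d)^2}.\tag{S19}$$

### C. Approximation by finite circuits

Start from the design for a slightly wider and slightly higher profile. By (S5), this changes the couplings by an arbitrarily small amount.

Next replace $Y_\pm(s)$ by $Y_\pm(s+\epsilon)$. This preserves $g_\pm^2$ and gives $|D|\ge d-\epsilon$ on the closed half-plane. As $\epsilon\to0$, both $Y_\pm$ converge uniformly on the original band.

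Then, at fixed $\epsilon$, collect each measure into finitely many point masses, moving no mass farther than $\xi$. This changes $Y_\pm(s+\epsilon)$ by at most $g_\pm^2\xi/\epsilon^2$. For small $\epsilon$ and sufficiently small $\xi$, the gain still exceeds the target, the cooling rate is almost unchanged, and $D$ has no zero with ${\rm Re}\,s\ge0$.

It remains to realize $Y=\sum_{j=1}^Mm_j/(s+\epsilon+i\nu_j)$, with $m_j>0$, by a lossless network with one port. We use the standard cascade realization [16]. Let $Q=\prod_j(s+\epsilon+i\nu_j)$. On the axis, $2|Q|^2\,{\rm Re}\,Y$ is a positive polynomial in $\omega$ of degree $2M-2$. It therefore equals $|P|^2$ for a polynomial $P$ of degree $M-1$.

Place $M$ lossless cavities, of frequencies $\nu_j$ and linewidth $2\epsilon$, along a one-way line. Their responses to the input field are

$$e_j(s)=\frac{\sqrt{2\epsilon}}{s+\epsilon+i\nu_j}\prod_{l<j}\frac{s-\epsilon+i\nu_l}{s+\epsilon+i\nu_l}.$$

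These Takenaka–Malmquist functions are orthonormal with respect to $d\omega/2\pi$, and they span the strictly proper fractions with denominator $Q$. Hence $P/Q=\sum_ju_je_j$ with $\sum_j|u_j|^2=\sum_jm_j$. The combination $\sum_ju_j\hat c_j$ of cavity modes then has the required spectral density and total coupling. The signal network is built in the same way with reflected frequencies.

The characteristic polynomial of the assembled amplifier is $DQ_+Q_-$, where $Q_\pm$ belong to the two networks. All its zeros have ${\rm Re}\,s<0$, so every mode decays.

## IV. COST OF A COLDER RESERVOIR

Consider a flat band and $\phi=\pi/2$, with vacuum at the auxiliary inputs. By (S4), the condition $n_{\rm eff}\le n$ means $R_-\ge\gamma/2n$ in the band.

For the upper bound, add the constant density $\gamma/2\pi n$ on the band to both optimal measures. The additions cancel in $D$, as in the balanced scheme of Ref. 2. Stability is therefore unchanged, and the gain (S3) increases. The cost is $g_{\min}^2+2W\gamma/\pi n$, and Sec. III C applies as before.

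For the lower bound, equation (S3) implies $4R_+R_-\ge(R_--R_+)^2\sinh^2r$. It follows that $R_+\ge R_-\tanh^2(r/2)$ in the band.

Now use the test function built for a smaller value $r'<r$, and put $\lambda=\cosh r'/\cosh r$. Since $\sinh r'\le\lambda\sinh r$, inequality (S8) improves in the band to ${\rm Re}(FD)\le\lambda(R_++R_-)$. Equation (S11) then gives

$$g^2\ge g_{\min}^2(r')+(1-\lambda)\Big(1+\tanh^2\frac r2\Big)\frac{W\gamma}{\pi n}.\tag{S20}$$

For $r'=r-\ln r$ we have $\lambda=O(1/r)$ and $g_{\min}^2(r')/g_{\min}^2(r)=1-O(\ln r/r)$. This proves equation (7).

## V. LIMITS OF EARLIER SCHEMES

With one resonator in each network, $Y_\pm=g_\pm^2/(s+\alpha_\pm+i\nu_\pm)$, where $\alpha_\pm$ are the half-linewidths. Multiplying $D$ by both denominators gives a monic cubic $P_3$, and

$$\sqrt{\mathcal G-1}=\frac{2g_+g_-\sqrt{\alpha_+\alpha_-}}{|P_3(-i\omega)|}.$$

The real part of $P_3(-i\omega)$ is a quadratic in $\omega$ with leading coefficient $-(\alpha_++\alpha_-)$. By Chebyshev's theorem, its modulus reaches $(\alpha_++\alpha_-)W^2/2\ge\sqrt{\alpha_+\alpha_-}\,W^2$ somewhere in the band. Hence $W^2\sqrt{\mathcal G_0-1}\le2g_+g_-\le g^2$, which is equation (5).

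In the balanced scheme, $Y_+=Y_-=g_+^2/(s+\alpha)$ and $D=s+\Gamma/2$, for any mechanical damping $\Gamma$. Every band of width $2W$ contains a point with $|\omega|\ge W$. There $|D|\ge W$ and $R_+\le g_+^2/2W$. Thus $\sqrt{\mathcal G_0}\le1+g_+^2/W^2$, that is, $g^2\ge2W^2(\sqrt{\mathcal G_0}-1)$.

## VI. CIRCUIT PARAMETERS

### A. Reference device and optimum

In this subsection, rates are divided by $2\pi$ and given in kHz. Device 2 of Ref. 1 has $\kappa=197$, $\kappa_{\rm ex}=150$, $\kappa_{\rm aux}=3322$, $\Gamma_{\rm eff}=400$, $\Gamma_{\rm m}=0.1$ and $\Omega_{\rm m}=6350$.

Near threshold, $g_+^2=\kappa\Gamma_{\rm eff}/4$ and $g_-^2=\kappa_{\rm aux}\Gamma_{\rm eff}/4$. Thus $(g_+,g_-)=(140,576)$ and $g=593$. Equation (5) of Ref. 1 implies $|S_{11}|\le1+\kappa_{\rm ex}/|\omega|$, so its 40 dB band is at most $2\kappa_{\rm ex}/99=3.03$ wide.

At 40 dB we have $r=5.298$ and $g_{\min}^2=3.880\,W^2$. The same $g$ then gives $W=301$, $\sigma=624$, $\Lambda=613$ and $(g_+,g_-)=(523,280)$. Intrinsic damping changes the bound (S13) by less than one part in $10^4$, and lowers the gain (S19) by at most 0.07 dB.

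### B. A circuit of three lossy resonators

We now measure rates in units of $2\pi\cdot200$ kHz. The circuit has the following parameters:

- Every resonator has internal energy decay rate $1/4$.
- The signal resonator has total linewidth $4$, so its feedline fraction is $\eta=15/16$.
- The pumped auxiliary resonator has internal loss only. It couples with strength $J=\sqrt{0.9325}$ to a filter resonator of total linewidth $3$.
- All detunings vanish, $g_+^2=5.29$ and $g_-^2=2$. Hence $g=2.7$.

These values give

$$Y_+=\frac{5.29}{s+2},\qquad Y_-=\frac{2(s+1.5)}{Q},\qquad Q=s^2+1.625s+1.12.$$

The characteristic polynomial is

$$P_4=(s+2)QD=s^4+3.625s^3+1.08s^2+0.64375s+0.0752.$$

Its coefficients $p_j$ are positive and $p_3p_2p_1-p_1^2-p_3^2p_0=1.12>0$. The circuit is therefore stable by the Routh–Hurwitz criterion.

With $y=\omega^2$,

$$R_-=\frac{2(1.68+y/8)}{|Q|^2},\qquad\mathcal G-1=\frac{84.64\,(1.68+y/8)}{|P_4|^2},$$

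$$|P_4|^2=(y^2-1.08y+0.0752)^2+y\,(0.64375-3.625y)^2.$$

For $y>0$, the last expression has one local maximum, $0.01126$ near $y=0.05$, and one local minimum, $0.0056$ near $y=0.15$. At $|\omega|=0.45$ it equals $0.01216$. Hence $|P_4|\le0.1103$ for $|\omega|\le0.45$, which is a band 180 kHz wide. In this band $|Q|^2\le1.377$.

Restoring $\Gamma_{\rm m}=2\pi\cdot100$ Hz adds $2.5\cdot10^{-4}(s+2)Q$ to $P_4$. This preserves the Routh–Hurwitz condition and leaves $|P_4|\le0.1110$. Thus $|A|>107$, and the feedline reflection $S_{11}=1-\eta+\eta A$ satisfies $|S_{11}|>100$. The minimum of $|P_4|$ gives a peak gain below 44 dB.

For the noise we assume vacuum in the feedlines, and occupation $n_{\rm cav}=1.03$ in every internal microwave bath. We attribute the reservoir occupation $0.41$ of Ref. 1 to mechanical heating, so that $\gamma=0.82$ in the present units. In the band, $2R_-\ge4.88$, and the feedline supplies a fraction $1.375J^2/(1.68+y/8)\ge0.75$ of $R_-$. Equation (S4) gives

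$$n_{\rm eff}\le0.82/4.88+0.25\cdot1.03<0.426.$$

Including the loss channel of the signal resonator, the added noise is

$$\mathcal N=\frac{\eta(\mathcal G-1)(n_{\rm eff}+\frac12)+\eta(1-\eta)|A-1|^2(n_{\rm cav}+\frac12)}{|1-\eta+\eta A|^2}<1.1.\tag{S21}$$

Two assumptions would need an experimental test. All three resonators must have about the internal loss of the primary mode of Ref. 1 (47 kHz), rather than that of its auxiliary mode (250 kHz). The baths must also stay equally cold when pump photons are moved from the red to the blue tone.

## VII. EFFECT OF THE COUNTER-ROTATING TERMS

Consider one pump tone and one lossless one-port network. We keep the full linearized interaction $\hbar g(\hat a+\hat a^\dagger)\hat X$, with $\hat X=\hat b+\hat b^\dagger$. Let $\mu$ be the spectral measure of $g\hat a$ in the pump frame, with total mass $g^2$ and density $R/\pi$.

We eliminate the network from $\ddot{\hat X}+\Omega_{\rm m}^2\hat X=-2\Omega_{\rm m}g(\hat a+\hat a^\dagger)$. This gives the relations of Sec. I with $\hat b\to\hat X$, $R_\pm\to R(\mp\omega)$ and

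$$D=-ix(\omega)+i\int\frac{\nu}{\Omega_{\rm m}}\,\frac{d\mu(\nu)}{x(\omega)-x(\nu)},\qquad x(\omega)=\frac{\omega^2-\Omega_{\rm m}^2}{2\Omega_{\rm m}}.\tag{S22}$$

Take the optimal measures for $\phi=\pi/2$, and assume $\Lambda<\Omega_{\rm m}/2$. Define $d\mu(\nu)=(\Omega_{\rm m}/|\nu|)\,d\mu_\mp(x(\nu))$ for $\nu\gtrless0$. Then $D=D_*(-ix)$. Because $|dx|=|\nu\,d\nu|/\Omega_{\rm m}$, we also have $R(\mp\omega)=R_\pm(x)$ for $\omega>0$.

The gain is therefore exactly $\mathcal G_0$ for $|x(\omega)|<W$, which is a band at least $2W$ wide. Each signal frequency mixes with a single idler frequency. For a vacuum idler and no mechanical heating, the added noise is exactly the quantum limit.

The function $1/D_*(-ix)$ is analytic and bounded off the segment $x\in[-W,W]$. Since $x(\omega)$ avoids this segment for ${\rm Im}\,\omega>0$, the amplifier is stable.

Finally, evenness of $\mu_\pm$ and convexity give

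$$g^2=\int\frac{d(\mu_++\mu_-)(x)}{\sqrt{1+2x/\Omega_{\rm m}}}\le\frac{g_{\min}^2}2\sum_\pm\Big(1\pm\frac{2\Lambda}{\Omega_{\rm m}}\Big)^{-1/2}.\tag{S23}$$

For the parameters of Sec. VI A, the right side is below $1.015\,g_{\min}^2$.

## REFERENCES

1. L. D. Tóth, N. R. Bernier, A. Nunnenkamp, A. K. Feofanov and T. J. Kippenberg, Nat. Phys. **13**, 787 (2017); arXiv:1602.05180.
2. A. Metelmann and A. A. Clerk, Phys. Rev. Lett. **112**, 133904 (2014).
3. C. F. Ockeloen-Korppi et al., Phys. Rev. X **6**, 041024 (2016); arXiv:1602.05779.
4. C. M. Caves, Phys. Rev. D **26**, 1817 (1982).
5. F. Massel et al., Nature **480**, 351 (2011).
6. A. Nunnenkamp, V. Sudhir, A. K. Feofanov, A. Roulet and T. J. Kippenberg, Phys. Rev. Lett. **113**, 023604 (2014).
7. C. F. Ockeloen-Korppi et al., Phys. Rev. Lett. **118**, 103601 (2017); arXiv:1610.09980.
8. D. Malz et al., Phys. Rev. Lett. **120**, 023601 (2018); L. Mercier de Lépinay et al., arXiv:1811.06036.
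9. A. Metelmann et al., arXiv:2208.00024; N. Zapata et al., arXiv:2601.00078.
10. R. M. Fano, J. Franklin Inst. **249**, 57 and 139 (1950).
11. E. S. Kuh and M. Fukada, IRE Trans. Circuit Theory **8**, 410 (1961); R. M. Aron, Ph.D. thesis, Caltech (1961); G. L. Matthaei, IRE Trans. Microwave Theory Tech. **9**, 23 (1961).
12. O. Naaman and J. Aumentado, PRX Quantum **3**, 020201 (2022).
13. C.-H. Wang, F. Li and L. Jiang, arXiv:2203.00012.
14. C. Li et al., arXiv:2610.20654.
15. W. W. Rogosinski and H. S. Shapiro, Acta Math. **90**, 287 (1953); A. Bernland, A. Luger and M. Gustafsson, J. Phys. A **44**, 145205 (2011).
16. I. R. Petersen, Automatica **47**, 1757 (2011).
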